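\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

\title{\bf Density currents and non-pluripolar products beyond K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_1,\ldots,T_m$ be closed positive $(1,1)$-currents and $T$ a closed positive current on a compact K\"ahler manifold. Suppose that the classes of the $T_j$ are big and nef and that $T$ does not charge their non-K\"ahler loci. We show that the Dinh-Sibony product equals the relative non-pluripolar product exactly when the latter has full mass. For $T\equiv1$ this answers a question of Vu. When $T$ is a subvariety, bigness can be replaced by the non-vanishing of the intersection class. For arbitrary classes and arbitrary $T$, we compute the h-dimension of the density currents and deduce a necessary and sufficient condition for the two products to agree.
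\end{abstract}

\noindent\textbf{\textit{Keywords:}} non-pluripolar product, full mass intersection, density current, Segre class.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U40, 32U25, 32Q15.

\section{Introduction}

In this paper we determine when two intersections of closed positive currents agree. One is the relative non-pluripolar product of \cite{BT,GZ,BEGZ,Vu-rel}. The other is the Dinh-Sibony product, which is built from the density currents of \cite{DS}.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Let $T_1,\ldots,T_m$ ($m\ge1$) be closed positive $(1,1)$-currents with classes $\alpha_1,\ldots,\alpha_m$, and let $T$ be a closed positive $(p,p)$-current with $q:=n-m-p\ge0$. Put
$$P:=\langle T_1\wedge\cdots\wedge T_m\,\dot\wedge\,T\rangle .$$
A subscript $I\subset[m]:=\{1,\ldots,m\}$ stands for a product over $I$, as in $\alpha_I=\bigwedge_{j\in I}\alpha_j$, and $I^c:=[m]\setminus I$. We are interested in the equality
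\begin{equation}\label{DS}
T_1\curlywedge\cdots\curlywedge T_m\curlywedge T=P,
\end{equation}
which includes the assertion that the left-hand side is well-defined. It implies
\begin{equation}\label{class}
\{P\}=\alpha_{[m]}\wedge\{T\}.
\end{equation}

We need some terminology. The $T_j$ are of \emph{$T$-relative full mass intersection} if $\{P\}$ does not change when each $T_j$ is replaced by a current with minimal singularities in $\alpha_j$. The \emph{non-nef locus} $E_{nn}(\alpha)$ of a pseudoeffective class consists of the points where, for some $\epsilon>0$, the currents with minimal singularities in $\alpha+\epsilon\{\omega\}$ have positive Lelong number. It is a countable union of analytic sets, and it is empty exactly when $\alpha$ is nef. We put $\dim\varnothing=-1$. A big class contains a K\"ahler current which is smooth off a proper analytic set, the \emph{non-K\"ahler locus} $E_{nK}(\alpha)$. See \cite{Bo}.

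Kaufmann and Vu \cite{KV} showed that density currents dominate the non-pluripolar product, and Huynh, Kaufmann and Vu \cite{HKV} showed that the Dinh-Sibony product extends the classical ones. Vu \cite{Vu-den} then proved that for K\"ahler classes, (\ref{DS}) is equivalent to full mass intersection. He left open whether this holds for big and nef classes when $T\equiv1$. Later papers \cite{Vu-lel,Vu-loss,SV,Su,NSV,Xia} relate the loss of mass to Lelong numbers. Vu's question has an affirmative answer when $m=n$ and $T_1=\cdots=T_n$, by \cite{DDL} and \cite[Proposition 3.6]{Vu-den}, but to our knowledge it has remained open in general. Our main result settles it and goes further.

\begin{theorem}\label{main}
Assume that $\dim E_{nn}(\alpha_j)<q$ for every $j$, which holds if the $\alpha_j$ are nef. Assume also one of the following:
\begin{itemize}
\item[(a)] $T=[Y]$ for an irreducible analytic set $Y\subset X$, and $\alpha_{[m]}\wedge\{T\}\ne0$;
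\item[(b)] every $\alpha_j$ is big, and $T$ has no mass on any $E_{nK}(\alpha_j)$.
\end{itemize}
Then (\ref{DS}) is equivalent to (\ref{class}). In case (b), both are equivalent to $T_1,\ldots,T_m$ being of $T$-relative full mass intersection.
\end{theorem}

\begin{corollary}\label{cor1}
Let $T\equiv1$.

(i) If the $\alpha_j$ are big and nef, then (\ref{DS}) holds if and only if $T_1,\ldots,T_m$ are of full mass intersection.

(ii) If all $T_j$ lie in one pseudoeffective class $\alpha$ and $P\ne0$, then (\ref{DS}) holds if and only if $\{P\}=\alpha^m$ and $\dim E_{nn}(\alpha)<n-m$.
\end{corollary}

Part (ii) shows that the dimension bound in Theorem \ref{main} is sharp. The other hypotheses cannot be dropped either; see Remarks \ref{ex1} and \ref{ex2}. Without them, (\ref{class}) has to be supplemented by further conditions, which we now identify.

For an irreducible analytic set $V\subset X$, put
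$$I(V):=\{j:\ \text{the generic Lelong number of $T_j$ along $V$ is zero}\}.$$
If $V\ne X$, choose a composition of blowups $\sigma:\widehat X\to X$, isomorphic outside $V$, under which the ideal of $V$ becomes $\mathcal O(-E)$. Let $\widehat T$ be the strict transform of $\mathbf 1_{X\setminus V}T$. Following \cite{Fu}, define the \emph{Segre classes}
$$s_0(V,T):=\{\mathbf 1_VT\},\qquad s_i(V,T):=(-1)^{i-1}\sigma_*\big(\{E\}^i\wedge\{\widehat T\}\big)\quad(i\ge1).$$
For $V=X$, put $s_0:=\{T\}$ and $s_i:=0$ for $i\ge 1$.

\begin{theorem}\label{hdim}
Let $T_1,\ldots,T_m,T$ be arbitrary and let $b\ge0$ be an integer. The density currents of $T_1,\ldots,T_m,T$ have h-dimension less than $b$ if and only if
\begin{equation}\label{segre}
\int_X\alpha_{I(V)}\wedge s_i(V,T)\wedge\omega^a=0
\end{equation}
for every irreducible $V$ and all $i\ge0$, $a\ge b$ with $|I(V)|+i+a=n-p$. If $T=[Y]$ with $Y$ irreducible, this holds if and only if $\int_V\alpha_{I(V)}\wedge\omega^a=0$ for every irreducible $V\subset Y$ with $a:=\dim V-|I(V)|\ge b$.
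\end{theorem}

\begin{corollary}\label{cor2}
For arbitrary $T_1,\ldots,T_m,T$, the equality (\ref{DS}) holds if and only if (\ref{class}) holds and the numbers (\ref{segre}) with $a>q$ vanish.
\end{corollary}

The proof in \cite{Vu-den} uses the fact that, in K\"ahler classes, full mass passes to subfamilies of the $T_j$. This fails for big and nef classes. We instead regularize at radius $e^{-t}$ and integrate by parts against potentials of size $O(t)$. This allows us to exchange the classes $\alpha_j$ for K\"ahler classes, one at a time, near the singularities. In case (a) the exchange rests on a connectedness property of complete intersection curves (Lemma \ref{conn}). Case (a) was suggested by the criterion of Bihan and Soprunov \cite{BS} for strict monotonicity of mixed volumes.

\section{Preliminaries on density currents}

Write $T_j=\theta_j+\ddc u_j$ with $\theta_j$ smooth and $u_j\le0$, where $\ddc\log|z|=\delta_0$ on $\mathbb C$. The current $P$ is the limit, as $k\to\infty$, of the restriction of $\bigwedge_j(\theta_j+\ddc\max\{u_j,-k\})\wedge T$ to $\bigcap_j\{u_j>-k\}$. By the \emph{monotonicity theorem} \cite[Theorem 1.1]{Vu-rel}, replacing the $T_j$ by less singular currents in the same classes increases $\{P\}$ by the class of a closed positive current. Strict transforms under blowups have finite mass, by monotonicity applied to the direct image of a K\"ahler form. They are closed by the Skoda-El Mir theorem. We refer to \cite{De} for this and other classical results used below.

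Let $\Delta\simeq X$ be the diagonal of $X^{m+1}$ and $\pi$ the projection of its normal bundle. In a chart of $X$, \emph{density currents} are the limit currents $R_\infty$ of
$$R_s:=T_1(x+sy_1)\wedge\cdots\wedge T_m(x+sy_m)\wedge T(x),\qquad s\to0 .$$
These have locally bounded mass \cite[Theorem 4.6]{DS}. We say that the \emph{h-dimension} is less than $b$ if $R_\infty\wedge\pi^*\omega^b=0$ for all of them. The Dinh-Sibony product is well-defined and equal to $S$ if $\pi^*S$ is the only density current.

\begin{theorem}\label{known}
(i) \cite[Lemma 3.4 and Section 5]{DS} If the h-dimension is at most $q$, then every density current is $\pi^*S$ for a closed positive current $S$ in the class $\alpha_{[m]}\wedge\{T\}$.

(ii) \cite[Theorem 3.5]{Vu-den} Every density current dominates $\pi^*P$.

(iii) \cite[Corollary 1.3]{SV}, \cite{Vu-loss} If the Dinh-Sibony product is well-defined, its Lelong number at $x$ is at least $\nu(T,x)\prod_j\nu(T_j,x)$.
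\end{theorem}

Put $\mm:=\int_X\alpha_{[m]}\wedge\{T\}\wedge\omega^q$. By (i) and (ii),
\begin{equation}\label{crit}
\text{(\ref{DS}) holds}\iff\text{the h-dimension is at most $q$ and }\int_XP\wedge\omega^q=\mm,
\end{equation}
and (\ref{DS}) implies (\ref{class}). In particular, Corollary \ref{cor2} follows from Theorem \ref{hdim}. In the rest of this section and in the next one, $q$ may be negative.

Fix a smooth nonincreasing function $\kappa$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. In a chart with Euclidean K\"ahler form $\beta$, averaging coefficients gives
$$T_j^s(x):=\int T_j(x+sy)\,\kappa(|y|)\,dy,\qquad \ell_j^s:=s^2\tr T_j^s .$$
The function $\ell_j^s$ is a weighted mean of Lelong quotients, so it is bounded and increases with $s$. The next identity is the computation used in \cite{HKV}. For $I\subset[m]$ and a test form $\Phi(x)$,
\begin{multline}\label{local}
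\int\bigwedge_jT_j(x+s_jy_j)\wedge T(x)\wedge\Phi(x)\wedge\bigwedge_{j\in I}\kappa(|y_j|)\beta_{y_j}^n\wedge\bigwedge_{j\notin I}\kappa(|y_j|)\beta_{y_j}^{n-1}\\
=c_I\int\prod_{j\notin I}\ell_j^{|s_j|}\bigwedge_{j\in I}T_j^{|s_j|}\wedge T\wedge\Phi,\qquad c_I>0 .
\end{multline}
The integral vanishes if some $\beta_{y_j}$ has exponent less than $n-1$. Both facts hold because $dy_j$ and $d\bar y_j$ occur in only one factor of the current, of bi-degree $(1,1)$.

From now on $t$ is a large parameter and $r:=e^{-t}$. Limits are taken as $t\to\infty$, and constants do not depend on $t$. The following is a variant of Demailly's regularization \cite{De94}.

\begin{lemma}\label{reg}
There are a constant $C_0$ and smooth functions $w_j\le-1$, depending on $t$, with the following properties. Put $\lambda_j:=-w_j/t$ and $\Sigma_j:=\theta_j+\ddc w_j+C_0\lambda_j\omega$.

(i) $w_j(x)=\sup_{B(x,r)}u_j+O(1)$, and $0<\lambda_j\le C$.

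(ii) On a compact subset of a chart,
$$C^{-1}T_j^{r/C}\le\Sigma_j\le C\big(T_j^{Cr}+(\ell_j^{Cr}+\lambda_j)\beta\big),\qquad \ell_j^{r/C}\le C\lambda_j .$$

(iii) On the same set, $\lambda_j\le C(\ell_j^{r^c}+c)+o(1)$ for $0<c<1$, with $C$ independent of $c$.
\end{lemma}

\begin{proof}
We drop the index $j$, writing $S$ for $T_j$. Let $w(x)+1$ be the mean of $u$ for the probability measure proportional to $\kappa(\dist(x,\cdot)/r)\,\omega^n$. Work in K\"ahler normal coordinates on a ball of uniform radius $r_0$ about a given point. For a uniform $A$, the function $v:=u+A(|z|^2-r_0^2)$ is psh and nonpositive. Then $M(s):=\sup_{|z|\le s}v$ is convex in $\log s$, and $M(r_0/2)\ge-C$. Hence $|M(r)|\le Ct$ and $M(3r)-M(r)\le C|M(r)|/t$. Moreover $w(0)\le M(r)+C$, so $|M(r)|\le C|w(0)|$.

Apply the submean inequality on the ball of radius $2r$ about a point where $M(r)$ is attained. With $c_0:=M(3r)+Ar_0^2$, we get
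\begin{equation}\label{osc}
\int_{|\zeta|<1}|u(r\zeta)-c_0|\,d\zeta\le C|M(r)|/t+Cr^2\le C\min\{1,\lambda(0)\}.
\end{equation}
This proves (i). Next,
$$w(x)+1-c_0=\int(u-c_0)(x+r\zeta)\,G(x,\zeta,r)\,d\zeta,$$
where $G\ge0$ is smooth up to $r=0$, is supported in $|\zeta|<1$, and is bounded below near $\zeta=0$. The function $G(x,\zeta,0)$ depends on $x$ only through the metric coefficients at $x$. Hence $D_xG(0,\cdot,r)=O(r)$ in $\mathcal C^1$. Differentiate twice in $x$, and integrate by parts in $\zeta$ the terms containing first derivatives of $u$. By (\ref{osc}),
$$(\theta+\ddc w)(0)=S_G+O(\lambda(0)),\qquad S_G:=\int S(r\zeta)\,G(0,\zeta,r)\,d\zeta .$$
Two integrations by parts also give $r^2\tr S_G\le C\lambda(0)$. Thus $S_G+\lambda\omega\le\Sigma\le S_G+C\lambda\omega$ at $0$ if $C_0$ is large.

Constant vector fields of two charts that agree at $0$ differ by $O(r)$ on a ball of radius $O(r)$. Since $S\ge0$, an average of $S$ in one chart is therefore bounded by a multiple of the average in the other chart, at a comparable radius, plus $O(r^2)$ times its trace. This gives (ii).

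Finally, the derivative in $\log s$ of the spherical mean of a local potential of $S$ is the Lelong quotient. It is bounded, and it is at most $C\ell^{r^c}$ for $s\le r^c/4$. Integrating from a fixed radius down to $r/C$ and using (i), we obtain (iii).
\end{proof}

For an analytic set $V$ and $c>0$, put $U_c(V):=\{\dist(\cdot,V)<r^c\}$. By the \L ojasiewicz inequality, $U_c(V)\cap U_c(V')\subset U_{c'}(V\cap V')$ for some $c'>0$ and large $t$.

\begin{lemma}\label{loj}
(i) If $j\notin I(V)$ and $c>0$, there is $c'>0$ such that $u_j\le-c't$ and $\lambda_j\ge c'$ on $U_c(V)$ for large $t$.

(ii) For $\delta>0$, there are an analytic set $Z_j\subset\{\nu(T_j,\cdot)>0\}$ and $c>0$ such that $\{\lambda_j\ge\delta\}\subset U_c(Z_j)$ for large $t$.
\end{lemma}

\begin{proof}
In (i) we have $u_j\le\nu\log\dist(\cdot,V)+C$ with $\nu>0$, and we use Lemma \ref{reg}(i). For (ii), take $k$ with $k\delta\ge n+1$. The germs $f$ with $|f|^2e^{-2ku_j}$ integrable form a coherent ideal. By Skoda's theorem, its zero set $Z_j$ lies in $\{\nu(T_j,\cdot)>0\}$. For local generators $f$, the submean inequality gives $|f|\le Cr^{-n}e^{kw_j}$, which is at most $Cr$ where $\lambda_j\ge\delta$. The \L ojasiewicz inequality concludes the proof.
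\end{proof}

A \emph{gauge} on a compact K\"ahler manifold is a family of semipositive forms $\Omega=A\omega+t\,\ddc\varphi$, where $A$ is constant and $\varphi=\varphi_t$ is smooth and uniformly bounded. A product of gauges with a fixed closed positive current has bounded mass, and each $\Sigma_j$ is dominated by a gauge. A uniformly bounded family $f$ of smooth functions is \emph{tame} if $\pm t\,\ddc f$ is dominated by a gauge. In that case so is $t\,df\wedge\dc f$, as one sees by expanding $\ddc f^2$. Hence products of tame functions are tame.

For a proper analytic subset $V$, glue local generators $f_{a,i}$ of its ideal into a quasi-psh function $\rho=\frac12\log\sum\xi_a^2|f_{a,i}|^2\le0$, as in \cite[Lemma 2.1]{DP}.
\begin{itemize}
\item A \emph{cut-off at $V$} is $f=\chi(\rho/t)$, where $0\le\chi\le1$ is smooth, equals $1$ near $-\infty$, and vanishes near $[0,\infty)$.
\item A \emph{special gauge} is a gauge $A\omega+t\,\ddc\gamma(\rho/t)$, where $\gamma$ is smooth, convex, and constant near $-\infty$.
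\end{itemize}
For a cut-off $f$, the form $t\,\ddc f$ is a difference of special gauges. Every cut-off is supported in some $U_c(V)$, and on every $U_c(V)$ some cut-off equals $1$. When $V$ is the whole manifold, we take $f=1$ and the special gauges $A\omega$.

\begin{lemma}\label{change}
Let $\Xi$ be a closed current and $\Xi_t$ positive currents, of bi-dimension $(k,k)$. Assume that
\begin{equation}\label{near}
\int f\,(\Xi_t-\Xi)\wedge\Omega_1\wedge\cdots\wedge\Omega_k\to0
\end{equation}
for all gauges $\Omega_i$ and all tame $f$ supported in some $U_c(V)$. If $\int f\,\Xi\wedge\Omega^k\to0$ for all cut-offs $f$ and special gauges $\Omega$, then $\int_{U_c(V)}\Xi_t\wedge\Omega^k\to0$ for all $c$ and all gauges $\Omega$.
\end{lemma}

\begin{proof}
Fix a gauge $\Omega=A\omega+t\,\ddc\varphi$. We show by induction on $i$ that $\int f\,\Xi_t\wedge\Omega^i\wedge\Omega'^{\,k-i}\to0$ for all cut-offs $f$ and special gauges $\Omega'$. The case $i=0$ is the hypothesis. Let $f'$ be a cut-off equal to $1$ on $\supp f$. By Stokes' theorem,
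$$\int f\,\Xi\wedge\Omega^{i+1}\wedge\Omega'^{\,k-i-1}=\int\Xi\wedge\big(Af\omega+\varphi f'\,t\,\ddc f\big)\wedge\Omega^{i}\wedge\Omega'^{\,k-i-1}.$$
Since $\varphi f'$ is tame, (\ref{near}) lets us replace $\Xi$ by $\Xi_t$ on both sides. The right-hand side then tends to $0$ by positivity and the induction hypothesis.
\end{proof}

\begin{lemma}\label{limit}
Let $f$ be a cut-off and $\Omega$ a special gauge at $V\ne X$, and let $\Psi$ be a closed smooth form of the appropriate degree. Put $c_0:=1$ and $c_i:=\int_{-\infty}^0\chi\,d(\gamma'^{\,i})$. Then
$$\int f\,\Omega^k\wedge\Psi\wedge T\to\sum_{i=0}^k\binom ki c_iA^{k-i}\int s_i(V,T)\wedge\omega^{k-i}\wedge\Psi .$$
\end{lemma}

\begin{proof}
The term $i=0$ is given by dominated convergence. For $i\ge1$ we work on $\widehat X$, where $\ddc\rho=[E]-\vartheta$ with $\vartheta$ smooth, and
$$\big(t\,\ddc\gamma(\rho/t)\big)^i=(-\gamma'\vartheta)^i+t^{-1}(\gamma'^{\,i})'\,d\rho\wedge\dc\rho\wedge(-\vartheta)^{i-1}.$$
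The first summand contributes $o(1)$ because $\widehat T$ has no mass on $E$. For the second, choose $F$ constant near $-\infty$ with $F''=\chi(\gamma'^{\,i})'$. Against a closed current, Stokes' theorem replaces $t^{-1}F''(\rho/t)\,d\rho\wedge\dc\rho$ by $F'(\rho/t)\,\vartheta$. Finally, $F'(\rho/t)\to c_i$ outside $E$.
\end{proof}

\section{The h-dimension of density currents}

Fix $b\ge0$. For $I\subset[m]$ and a gauge $\Omega$, put
$$k(I):=n-p-b-|I|,\qquad\mu_I:=\Sigma_I\wedge\Omega^{k(I)}\wedge T\wedge\omega^b,$$
with $\mu_I:=0$ if $k(I)<0$. These are positive measures of bounded mass. If $I'\subset I$, then $\mu_I$ is dominated by the measure $\mu_{I'}$ of a larger gauge.

\begin{proposition}\label{analytic}
The h-dimension is less than $b$ if and only if $\int\lambda_{I^c}\,d\mu_I\to0$ for every $I\subset[m]$ and every gauge.
\end{proposition}

\begin{proof}
The h-dimension is less than $b$ exactly when $R_s\wedge\beta_x^b\to0$ locally in mass. By (\ref{local}) and Lemma \ref{reg}(ii), the mass of this current near the zero section is bounded by the integrals in the statement, with $\Omega=\omega$ and $r=C|s|$. Multiplying $s$ by a constant covers any compact set. So the condition is sufficient.

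Conversely, assume that $R_s\wedge\beta_x^b\to0$. Let $R:=T_1\otimes\cdots\otimes T_m\otimes(T\wedge\omega^b)$, of bi-dimension $(N,N)$. It has no mass on $\Delta$. Let $\rho$ be the function attached to $\Delta$, and $\widehat\omega$ a K\"ahler form on the blowup of $X^{m+1}$ along $\Delta$. In the coordinates $x=x_{m+1}$, $y_j=x_j-x$, both $\widehat\omega$ and $d\rho\wedge\dc\rho$ are bounded by $C(\beta_x+|y|^{-2}\beta_y)$. Hence
$$\int_{\{-\tau-1\le\rho\le-\tau\}}d\rho\wedge\dc\rho\wedge\widehat\omega^{N-1}\wedge R\longrightarrow0\quad\text{as }\tau\to\infty .$$
A special gauge $\Omega$ at $\Delta$ is bounded by $C\widehat\omega+Ct^{-1}\mathbf 1_{\{\rho\ge-Ct\}}d\rho\wedge\dc\rho$. Summing over $O(t)$ shells, we see that $\int f\,\Omega^N\wedge R\to0$ for every cut-off $f$. Lemma \ref{change} with $\Xi_t=\Xi=R$ now gives
\begin{equation}\label{up}
\int_{U_c(\Delta)}\Omega^N\wedge R\to0\quad\text{for every $c>0$ and every gauge $\Omega$ on }X^{m+1}.
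\end{equation}

Let $0<c<1$ and $s_j\in\{Cr,r^c\}$. Let $D=e^{2\rho}$ be the smooth function attached to the diagonal of $X^2$. In a chart, it satisfies $\ddc D\ge C^{-1}\beta_y-C|y|^2\beta_x$ and $dD\wedge\dc D\le C|y|^2(\beta_y+|y|^2\beta_x)$ for small $y$. So for large $A$, the form $A\omega+\ddc\log(D(x_j,x)+As_j^2)$ is a gauge which dominates a multiple of $s_j^{-2}\beta_{y_j}$ on $\{|y_j|<s_j\}$. Add these forms to the pull-back of a gauge $\Omega$ on $X$. Then (\ref{up}) and (\ref{local}) show that, locally on $X$,
\begin{equation}\label{down}
\int\prod_{j\notin K}\ell_j^{s_j}\bigwedge_{j\in K}T_j^{s_j}\wedge\Omega^{k(K)}\wedge T\wedge\omega^b\to0\qquad(K\subset[m],\ k(K)\ge0).
\end{equation}
By Lemma \ref{reg}, $\lambda_j\le C(\ell_j^{r^c}+c)$ and $\Sigma_j\le C\big(T_j^{Cr}+(\ell_j^{r^c}+c)\beta\big)$ for large $t$. The same lemma, applied at $t-O(1)$, shows that $T_j^{Cr}$ is dominated by a gauge. Expanding $\lambda_{I^c}\Sigma_I$ and using (\ref{down}) gives $\limsup\int\lambda_{I^c}\,d\mu_I\le Cc$. Now let $c\to0$.
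\end{proof}

For an irreducible analytic set $V$, consider the following two conditions.
\begin{itemize}
\item[$(\mathrm A_V)$] $\mu_{I(V)}(U_c(V))\to0$ for every $c>0$ and every gauge.
\item[$(\mathrm C_V)$] The numbers (\ref{segre}) vanish for this $V$ and all $a\ge b$.
\end{itemize}

\begin{lemma}\label{strata}
Let $I(V)\subset I$ and $K\subset I$. If $(\mathrm A_{V'})$ holds for every irreducible $V'\subset V$ with $I(V')\cap K=\varnothing$, then $\int_{U_c(V)}\lambda_K\,d\mu_{I\setminus K}\to0$.
\end{lemma}

\begin{proof}
Given $\delta>0$, take $Z_j$ as in Lemma \ref{loj}(ii). On $U_c(V)$ we have $\lambda_K\le C\delta$ outside some $U_{c'}(V\cap\bigcap_{j\in K}Z_j)$. Every component $V'$ of this intersection satisfies $I(V')\subset I\setminus K$, so $\mu_{I\setminus K}(U_{c'}(V'))\to0$.
\end{proof}

\begin{proposition}\label{equiv}
If $(\mathrm A_{V'})$ holds for every irreducible $V'\subsetneq V$, then $(\mathrm A_V)$ and $(\mathrm C_V)$ are equivalent.
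\end{proposition}

\begin{proof}
Put $I:=I(V)$ and $k:=k(I)$. Both conditions are empty if $k<0$, so let $k\ge0$. We first check (\ref{near}) for
$$\Xi_t:=\Sigma_I\wedge T\wedge\omega^b,\qquad\Xi:=\theta_I\wedge T\wedge\omega^b .$$
For $\delta>0$, let $w_j'$ be a regularized maximum of $w_j$ and $-\delta t$, and put $S_j':=\theta_j+\ddc w_j'$. Then $|w_j'|\le\delta t+1$, and $w_j'$ is $A\omega$-psh with $A$ independent of $\delta$. Integrating by parts onto the tame function $f$, we see that replacing $\theta_I$ by $S_I'$ changes the integral by $O(\delta)+o(1)$.

On $\{\lambda_j<\delta/2\}$ we have $S_j'-\Sigma_j=-C_0\lambda_j\omega$. Hence $\pm(S_j'-\Sigma_j)\le\lambda_j\Omega$ on $X$, for a gauge $\Omega$ depending on $\delta$. The cost of replacing $S_I'$ by $\Sigma_I$ is therefore bounded by integrals $\int_{U_c(V)}\lambda_K\,d\mu_{I\setminus K}$ with $\varnothing\ne K\subset I$. These tend to $0$ by Lemma \ref{strata}, because $I(V')\cap K=\varnothing$ forces $V'\ne V$. This proves (\ref{near}).

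By Lemma \ref{change}, $(\mathrm A_V)$ is thus equivalent to
\begin{equation}\label{test}
\int f\,\theta_I\wedge\Omega^k\wedge T\wedge\omega^b\to0\quad\text{for all cut-offs $f$ and special gauges $\Omega$ at $V$.}
\end{equation}
For $V=X$ this is $(\mathrm C_X)$. Otherwise, Lemma \ref{limit} shows that (\ref{test}) is equivalent to $(\mathrm C_V)$: we may choose $\chi$ and $\gamma$ with all $c_i>0$, and then vary $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hdim}]
The condition of Proposition \ref{analytic} implies every $(\mathrm A_V)$, by Lemma \ref{loj}(i). The converse is Lemma \ref{strata} with $V=X$ and $I=[m]$. By Proposition \ref{equiv} and induction on the dimension, all $(\mathrm A_V)$ hold if and only if all $(\mathrm C_V)$ hold. This is the first assertion.

Now let $T=[Y]$. For $V\subset Y$ and $i=\dim Y-\dim V$, the class $s_i(V,[Y])$ is $\{V\}$ times the multiplicity of $Y$ along $V$ \cite[Section 4.3]{Fu}. So the stated condition is necessary. Assume that it holds. We claim that for every irreducible $V\subset Y$,
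\begin{equation}\label{dagger}
\alpha_{I(V)}\wedge\{\omega\}^b\wedge\{S\}=0\quad\text{for every closed positive current $S$ supported in }V .
\end{equation}
This will suffice. Indeed, $\{E\}$ is a difference of K\"ahler classes, so $s_i(V',[Y])$ is a linear combination of classes of closed positive currents supported in components $V$ of $V'\cap Y$, and $I(V)\subset I(V')$.

We prove (\ref{dagger}) by induction on $\dim V$. Put $I:=I(V)$, and apply the results of this section to $[V]$ in place of $T$. Condition $(\mathrm C_{V'})$ holds for $V'\subsetneq V$ by induction, and for $V'=V$ by assumption. Hence $(\mathrm A_{V'})$ holds for all $V'\subset V$, and Lemma \ref{strata} gives
\begin{equation}\label{onV}
\int\lambda_K\,d\mu_{I\setminus K}\to0\qquad\text{for all }K\subset I .
\end{equation}

Take an embedded resolution of $V$ which is isomorphic outside $V_{\rm sing}$, with strict transform $\widetilde V$. It carries a K\"ahler form $\widetilde\omega$ equal to $A\omega+\ddc\psi$ off the exceptional divisor, where $\psi$ has logarithmic poles along that divisor. Truncating $\psi$ at $-Lt$ with $L$ large gives a gauge which dominates $\widetilde\omega$ outside a subset of $\widetilde V$ of volume $O(r^{2m+1})$. Since $\Sigma_j\le Cr^{-2}\omega$, this subset is negligible. By (\ref{onV}), the closed forms $\bigwedge_{j\in I}(\Sigma_j-C_0\lambda_j\omega)\wedge\omega^b$ therefore tend to $0$ in $L^1(\widetilde V)$. So $\alpha_I\wedge\{\omega\}^b$ pulls back to zero on $\widetilde V$.

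The current $\mathbf 1_{V_{\rm reg}}S$ is the direct image of its strict transform, which is a current on $\widetilde V$. The current $\mathbf 1_{V_{\rm sing}}S$ is covered by the induction hypothesis. This proves (\ref{dagger}).
\end{proof}

\section{Proof of the main result}

We begin with the lemma needed in case (a). It is an asymptotic version of the fact that the connected components of a complete intersection curve are numerically proportional. The proof derives a Hodge index inequality from its pointwise form \cite{Gr} by means of an elliptic operator; compare \cite{SvH}.

In the lemma all objects, including the manifold, may depend on $t$. Constants do not, and all functions are smooth.

\begin{lemma}\label{conn}
Let $M$ be a compact connected manifold of dimension $N$, with K\"ahler forms $\Omega_0$ and $\Omega=\Omega_0+t\,\ddc\varphi$. Assume that $\Omega_0\le C\Omega$, $|\varphi|\le C$, $\int\Omega^N\le C$, and
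\begin{equation}\label{poinc}
\inf_{c\in\mathbb R}\int(a-c)^2\,\Omega_0^N\le t\int da\wedge\dc a\wedge\Omega_0^{N-1}\quad\text{for all functions }a .
\end{equation}
Call a closed real $(1,1)$-form $\eta$ admissible if $\pm\eta\le C\Omega$. Let $\Gamma=\Theta_1\wedge\cdots\wedge\Theta_{N-1}$ be a product of admissible semipositive forms. Let $G$ be uniformly bounded, with $t\int dG\wedge\dc G\wedge\Gamma\to0$. Then for admissible $\eta$,
$$\int G\,\Omega\wedge\Gamma\int\eta\wedge\Gamma-\int G\,\eta\wedge\Gamma\int\Omega\wedge\Gamma\to0 .$$
\end{lemma}

\begin{proof}
After adding sufficiently small multiples of $\Omega$, we may assume that the $\Theta_i$ are K\"ahler. It is enough to compute limits along an arbitrary ultrafilter tending to $t=\infty$; below, $\lim$ denotes such a limit. We may assume $\lim\int\Omega\wedge\Gamma>0$, since otherwise the claim is trivial.

For $0\le l<N$, put $\Gamma_l:=\Theta_1\wedge\cdots\wedge\Theta_l$. Let $\mathcal A_l$ be the algebra of uniformly bounded families $a$ with
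$$\lim\,t\int da\wedge\dc a\wedge\Gamma_l\wedge\Omega^{N-l-1}=0 .$$
Note that $\mathcal A_{l-1}\subset\mathcal A_l$. We prove by induction on $l$ that each $a\in\mathcal A_l$ has a constant $c_l(a)$ with
\begin{equation}\label{Dl}
\lim\int\big(a-c_l(a)\big)\,\Gamma_l\wedge\eta_1\wedge\cdots\wedge\eta_{N-l}=0\quad\text{for all admissible }\eta_i .
\end{equation}
The lemma is the case $l=N-1$.

Let $l=0$ and let $c$ be the mean of $a$ for $\Omega_0^N$. By (\ref{poinc}), $\lim\int(a-c)^2\Omega_0^N=0$. With $\Psi:=\sum_i\Omega^i\wedge\Omega_0^{N-1-i}$, we have
$$\int(a-c)^2(\Omega^N-\Omega_0^N)=-2t\int(a-c)\,da\wedge\dc\varphi\wedge\Psi .$$
The limit is $0$ by Cauchy-Schwarz, since $t\int d\varphi\wedge\dc\varphi\wedge\Psi=\int\varphi(\Omega_0^N-\Omega^N)$ is bounded. So (\ref{Dl}) holds with $c_0(a)=\lim c$.

Now let $l\ge1$ and $G\in\mathcal A_l$. By multilinearity we may take all $\eta_i\ge\Omega$. Put
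$$\theta:=\Theta_l,\qquad\Xi:=\Gamma_{l-1}\wedge\eta_2\wedge\cdots\wedge\eta_{N-l}.$$
By symmetry in the $\eta_i$, it suffices to show that the ratio of $\lim\int G\,\theta\wedge\eta_1\wedge\Xi$ to $\lim\int\theta\wedge\eta_1\wedge\Xi>0$ does not change when $\eta_1$ is replaced by $\Omega$.

Put $\nu:=\Omega^2\wedge\Xi$ and $\tr\xi:=(\xi\wedge\Omega\wedge\Xi)/\nu$. Complete the uniformly bounded families of functions to a Hilbert space, using the product $\langle a,a'\rangle:=\lim\int aa'\,\nu$. Let $\Pi$ be the orthogonal projection onto the closure of $\mathcal A_{l-1}$. For admissible $\eta$, put $\tau(\eta):=\langle\tr\eta,1\rangle/\langle1,1\rangle$. The induction hypothesis, applied to products $aa'$, gives
\begin{equation}\label{proj}
\Pi(a\tr\eta)=\tau(\eta)\,a\qquad(a\in\mathcal A_{l-1}).
\end{equation}

We claim that for $g\in\mathcal A_l$, admissible $\eta$, and $\xi:=g\theta+\eta$,
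\begin{equation}\label{hodge}
\lim\int\xi^2\wedge\Xi\le\|\Pi\tr\xi\|^2 .
\end{equation}
Put $\mathcal E:=t\int dg\wedge\dc g\wedge\theta\wedge\Xi$ and $\delta:=\sqrt{\mathcal E}+1/t$, so that $\lim\delta=\lim\mathcal E/\delta=0$. Solve the elliptic equation
$$\delta f-t\tr\ddc f=\tr\xi .$$
By the maximum principle, $a:=\delta f$ is uniformly bounded. Multiplying the equation by $a$ gives
$$\int a^2\nu+\delta t\int df\wedge\dc f\wedge\Omega\wedge\Xi=\int a\tr\xi\;\nu\le C .$$
Hence $a\in\mathcal A_{l-1}$ and $\|a\|\le\|\Pi\tr\xi\|$. The form $\xi+t\,\ddc f$ has trace $a$. Alexandrov's inequality for mixed discriminants \cite{Gr} gives $(\xi+t\,\ddc f)^2\wedge\Xi\le a^2\nu$ pointwise. The integral of the left-hand side differs from $\int\xi^2\wedge\Xi$ by $-2t\int dg\wedge\dc f\wedge\theta\wedge\Xi$, which is $O(\sqrt{\mathcal E/\delta})$. This proves (\ref{hodge}).

Let $\epsilon>0$. Since $\tau(\theta)>0$, (\ref{proj}) provides $a\in\mathcal A_{l-1}$ such that $g:=G-a$ satisfies $\|\Pi(g\tr\theta)\|\le\epsilon$. In particular, $\lim\int g\,\theta\wedge\Omega\wedge\Xi=O(\epsilon)$. The form $\eta:=\eta_1-\tau(\eta_1)\Omega$ satisfies $\Pi\tr\eta=0$. Apply (\ref{hodge}) to $g\theta\pm\epsilon\eta$. As $g^2\theta^2\wedge\Xi\ge0$, we obtain $\lim\int g\,\theta\wedge\eta\wedge\Xi=O(\epsilon)$, with a constant independent of $a$. So both ratios equal $c_{l-1}(a)+O(\epsilon)$, by the induction hypothesis. Letting $\epsilon\to0$ finishes the proof.
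\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
\textbf{Step 1. Approximation of the classes.} Fix $0<\epsilon<1$. Constants will not depend on $\epsilon$. Apply Demailly's regularization, in the form of \cite[Theorem 3.2]{DP}, to the upper envelope of the nonpositive $(\theta_j+\epsilon\omega/2)$-psh functions. We obtain $(\theta_j+\epsilon\omega)$-psh functions $h_j$ with analytic singularities such that $h_j\ge v+1$ for every nonpositive $\theta_j$-psh function $v$. Their poles form an analytic set $Z\subset\bigcup_jE_{nn}(\alpha_j)$, so $\dim Z<q$. On a modification $\widehat X\to X$, isomorphic outside $Z$, the current $\theta_j+\epsilon\omega+\ddc h_j$ becomes a smooth form $\widehat\theta_j\ge0$ plus a divisor. We omit pull-backs from the notation.

Neither $T$ nor $P$ has mass on $Z$. Let $\widehat T$ be the strict transform of $T$ and $\widehat\omega$ a K\"ahler form on $\widehat X$. Put
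$$Q:=\widehat T\wedge\omega^q,\qquad\eta_j:=\widehat\theta_j+\widehat\omega,\qquad H:=\omega+\sum_j\eta_j .$$
By monotonicity, $\int(\omega+\sum\widehat\theta_j)^{n-p}\wedge\widehat T\le C$. After scaling down $\widehat\omega$, we thus have
\begin{equation}\label{small}
\int H^{n-p}\wedge\widehat T\le C,\qquad\int\widehat\omega\wedge H^{n-p-1}\wedge\widehat T\le\epsilon .
\end{equation}

Let $h_j'$ be a regularized maximum of $h_j$ and $-\sqrt t$. It is $A\omega$-psh for a uniform $A$, and $|h_j'|\le2\sqrt t$ for large $t$. Outside $W:=\bigcup_j\{h_j<1-\sqrt t\}$, we have
\begin{equation}\label{etap}
\eta_j':=\eta_j-\ddc h_j'=\theta_j+\epsilon\omega+\widehat\omega .
\end{equation}
For fixed $\epsilon$, and any family of K\"ahler forms $\Omega$ in a fixed class on $\widehat X$,
\begin{equation}\label{W}
\int_W\Omega^m\wedge Q\to0 .
\end{equation}
Indeed, $W$ shrinks to $Z$, and the limits of the direct images of $\Omega^m\wedge\widehat T$ are closed positive currents of bi-dimension $(q,q)$, which cannot charge $Z$. From (\ref{small})--(\ref{W}) we get
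\begin{equation}\label{mass}
\int\eta_{[m]}\wedge Q=\int\eta'_{[m]}\wedge Q=\mm+O(\epsilon).
\end{equation}
The function $\widehat u_j:=u_j-h_j\le-1$ extends to an $\eta_j$-psh function on $\widehat X$, and $\eta_j+\ddc\widehat u_j\ge T_j$ outside $Z$. So monotonicity on $\widehat X$ gives $\int P\wedge\omega^q\le\mm$, for any choice of $T_j\in\alpha_j$.

In case (b), choose $\psi_j\le0$, smooth outside $E_{nK}(\alpha_j)$, with $\theta_j+\ddc\psi_j\ge\delta\omega$ for some $\delta>0$. The positive current
$$(\theta_j+\epsilon\omega+\ddc h_j)+\epsilon\delta^{-1}(\theta_j-\delta\omega+\ddc\psi_j)$$
lies in $(1+\epsilon/\delta)\alpha_j$. Outside an analytic set not charged by $T$, it is smooth and dominates $\widehat\theta_j$. By (\ref{mass}) and monotonicity, currents with minimal singularities therefore have a product of mass exactly $\mm$. So in case (b), full mass intersection is equivalent to $\int P\wedge\omega^q=\mm$.

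By (\ref{crit}), it remains to assume $\int P\wedge\omega^q=\mm$, where $\mm>0$ in case (a), and to show that the h-dimension is at most $q$. We use Theorem \ref{hdim} with $b=q+1$. Fix an irreducible $V$ and put $I:=I(V)$, $J:=I^c$. There is nothing to check if $J=\varnothing$. Otherwise, by Lemma \ref{limit}, it suffices to prove that
\begin{equation}\label{goal}
\int f\,\theta_I\wedge\Omega_V^{|J|-1}\wedge T\wedge\omega^{q+1}\to0
\end{equation}
for a given cut-off $f$ and special gauge $\Omega_V$ at $V$.

\medskip\noindent\textbf{Step 2. Use of the full mass.} For $j\in I$, put $v_j:=0$. For $j\in J$, let $v_j\le0$ be a term of a sequence of smooth $\eta_j$-psh functions decreasing to $\widehat u_j$ \cite{BK}, to be chosen according to $\epsilon$ and $t$. Put
$$g_j:=1-e^{v_j/t}\in[0,1),\qquad\Theta_j:=\eta_j-t\,\ddc g_j .$$
A direct computation gives
\begin{equation}\label{Theta}
\Theta_j\ge(1-g_j)(\eta_j+\ddc v_j)+t\,dg_j\wedge\dc g_j .
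\end{equation}
For $i\in J$, the function $F:=\max\{0,1+2\sum_jv_j/t\}$ is at most $(1-g_i)\prod_j(1-g_j)$. Hence
$$\int(1-g_i)\,\Theta_{[m]}\wedge Q\ge\int F\bigwedge_j\big(\eta_j+\ddc\max\{v_j,-t\}\big)\wedge Q .$$
Let the $v_j$ decrease, using Bedford-Taylor convergence \cite[III.3.7]{De}, and then let $t\to\infty$. The right-hand side tends to the mass of
$$\Big\langle\eta_I\wedge\bigwedge_{j\in J}(\eta_j+\ddc\widehat u_j)\,\dot\wedge\,\widehat T\Big\rangle\wedge\omega^q,$$
which is at least $\int P\wedge\omega^q=\mm$ by monotonicity. In view of (\ref{mass}), for large $t$ we can choose the $v_j$ so that
\begin{equation}\label{base}
\int g_i\,\Theta_{[m]}\wedge Q\le C\epsilon\qquad(i\in J).
\end{equation}
By Lemma \ref{loj}(i) and Dini's lemma, we can also require that, for a constant $c>0$,
\begin{equation}\label{gf}
g_j\ge c\quad\text{on }\supp f\setminus W\qquad(j\in J).
\end{equation}

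Let $\Omega_V'$ be a special gauge dominating $\Omega_V$ and $\pm t\,\ddc f$. Put
$$\Omega:=\Omega_V'+H+\sum_j(\Theta_j+A\omega+\ddc h_j')=\Omega_0+t\,\ddc\varphi .$$
Here $\Omega_0=A'\omega+2\sum\eta_j$ is comparable to $H$ and does not depend on $t$, and $|\varphi|\le C$.

From now on we let $\epsilon=\epsilon(t)$ tend to $0$, so slowly that (\ref{W}), (\ref{base}) and (\ref{gf}) remain valid and the following holds.
\begin{itemize}
\item In case (a), let $M$ be a desingularization of the strict transform of $Y$, with a small K\"ahler form $\omega_M$ depending only on $\epsilon$. We require that $\Omega_0+\omega_M$ has bounded volume and satisfies (\ref{poinc}).
\item In case (b), put $\widehat\psi_j:=\psi_j-h_j\le-1$, which is $\eta_j$-psh. We require that
\begin{equation}\label{psi}
\int\min\{1,|\widehat\psi_j|/t\}\,\Omega_0^m\wedge Q\to0 .
\end{equation}
For fixed $\epsilon$, this holds because $T$ has no mass on $E_{nK}(\alpha_j)$.
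\end{itemize}

\medskip\noindent\textbf{Step 3. Exchanging one factor.} Let $i\in K\subset J$ and $\Gamma:=\Theta_{K^c}\wedge\Omega^{|K|-1}\wedge Q$. We claim that for smooth $0\le G\le1$,
\begin{equation}\label{swap}
t\int dG\wedge\dc G\wedge\Gamma\to0\ \text{ and }\int G\,\Theta_i\wedge\Gamma\to0\quad\Longrightarrow\quad\int G\,\Omega\wedge\Gamma\to0 .
\end{equation}
In case (a), apply Lemma \ref{conn} on $M$, with the K\"ahler form $\Omega+\omega_M$ and $\eta=\Theta_i$. The claim follows because
$$\int\Theta_i\wedge\Gamma\ge\int\Theta_{[m]}\wedge Q\to\mm>0 .$$

Consider case (b). Suppose that $\phi$ is uniformly bounded, and that $t\,\ddc\phi$ is a difference of closed semipositive forms whose integrals against $\Gamma$ are bounded. Then $t\int d\phi\wedge\dc\phi\wedge\Gamma$ is bounded, so Cauchy-Schwarz gives
\begin{equation}\label{CS}
t\int G\,\ddc\phi\wedge\Gamma\to0 .
\end{equation}
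Taking $\phi=g_i$, we get $\int G\,\eta_i\wedge\Gamma\to0$. For $L\ge1$, put
$$\phi_L:=\max\{\widehat\psi_i/(Lt),-1\},\qquad\Psi:=\eta_i+Lt\,\ddc\phi_L\ge0 .$$
By regularization, (\ref{CS}) applies to $L\phi_L$, so $\int G\,\Psi\wedge\Gamma\to0$. On $\{\phi_L>-1\}$, outside an analytic set not charged by $Q$, we have $\Psi\ge\delta\omega$. Hence
$$\int G\,\omega\wedge\Gamma\le o(1)+\int|\phi_L|\,\Omega^m\wedge Q .$$
Stokes' theorem gives
$$\int\phi_L(\Omega^m-\Omega_0^m)\wedge Q=\frac1L\int\varphi\,(\Psi-\eta_i)\wedge\sum_{a=0}^{m-1}\Omega^a\wedge\Omega_0^{m-1-a}\wedge Q=O(1/L).$$
Using (\ref{psi}) and letting $L\to\infty$, we obtain $\int G\,\omega\wedge\Gamma\to0$. By (\ref{small})--(\ref{W}), it follows that $\int G\,\eta_j'\wedge\Gamma\to0$ for all $j$. Finally,
$$\Omega=A'\omega+2\sum\eta_j'+t\,\ddc\Big(\varphi+2\sum h_j'/t\Big),$$
so (\ref{CS}) completes the proof of (\ref{swap}).

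\medskip\noindent\textbf{Step 4. Conclusion.} We show by induction on $|K|$ that
\begin{equation}\label{HK}
\int g_K\,\Theta_{K^c}\wedge\Omega^{|K|}\wedge Q\to0\qquad(\varnothing\ne K\subset J).
\end{equation}
Let $\Gamma$ be as in Step 3. For each $j\in K$ we have $\int g_K\,\Theta_j\wedge\Gamma\to0$. This is (\ref{base}) if $|K|=1$, and it follows from (\ref{HK}) for $K\setminus\{j\}$ otherwise. By (\ref{Theta}), the function $G:=g_K^2$ satisfies
$$t\,dG\wedge\dc G\le Cg_K\sum_{j\in K}\Theta_j .$$
So (\ref{swap}) gives $\int g_K^2\,\Omega\wedge\Gamma\to0$, and (\ref{HK}) follows by Cauchy-Schwarz.

Take $K=J$, and note that $\Theta_I=\eta_I$. By (\ref{gf}) and (\ref{W}),
$$\int f\,\eta_I\wedge\Omega_V^{|J|-1}\wedge\omega\wedge Q\to0 .$$
Replacing $\eta_I$ by $\eta_I'$ changes this integral by $O(t^{-1/2})$, as we see by integrating by parts onto $f$. By (\ref{small})--(\ref{W}), replacing $\eta_I'$ by $\theta_I$ changes it by $o(1)$. This proves (\ref{goal}) and the theorem.
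\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Part (i) is case (b) of Theorem \ref{main}, and the sufficiency in (ii) is case (a). Conversely, suppose that (\ref{DS}) holds and that $E_{nn}(\alpha)$ contains an irreducible set $V$ with $\dim V\ge n-m$. Every $T_j$ has positive Lelong number along $V$, and so does $P$, by Theorem \ref{known}(iii). By Siu's theorem, $P$ then charges $V$. This is impossible, since $u_1=-\infty$ on $V$.
\end{proof}

\begin{remark}\label{ex1}
In each of the following examples, (\ref{class}) holds and the intersection has full mass. All the currents have positive Lelong number along a common curve, and $q=0$. So by Theorem \ref{known}(iii), the Dinh-Sibony product is not defined.

First, let $T\equiv1$ and let $T_1=T_2$ be a fiber of $\PP^1\times\PP^1$. The classes are nef with zero product.

Next, let $\sigma$ be the blowup of $\PP^2$ at $0$, with exceptional curve $E$, and put $L:=\ddc\log\|z\|$. The choice $T_1=\sigma^*L$, $T=[E]$ shows that the condition on $T$ in (b) is needed. The choice $T_1=\sigma^*L$, $T_2=\sigma^*\omega_{FS}+[E]$, $T\equiv1$ shows that the condition on the non-nef loci is needed for big classes.
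\end{remark}

\begin{remark}\label{ex2}
For nef classes, both (a) and (b) imply that $\alpha_{[m]}\wedge\{T'\}\ne0$ for every nonzero closed positive current $T'\le T$. This common weakening is not sufficient. The following example was prompted by the extremal currents of Babaee and Huh \cite{BH}, which violate the Hodge index theorem.

Let $X=\PP^3\times\PP^1$ with affine coordinates $(z,\zeta)$, and put $L:=\ddc\log\|z\|$. Let $L_\delta\ge0$ be a smooth form on $\PP^3$, cohomologous to $L$, which equals $L$ for $\|z\|\ge\delta$ and vanishes for $\|z\|\le\delta/2$. With $a(\zeta):=(1,\zeta,\zeta^2)$, the current
$$B:=\ddc\log\max\big\{2\|a(\zeta)\|\,\|z\|^{1/2},\ |a(\zeta)\cdot z|\big\}$$
extends to a closed positive current of type $\mathcal O(1,2)$ on $X$. Put
$$T:=B\wedge L_1+\tfrac12L\wedge(L-L_1),\qquad T_1=T_2:=L .$$
For $\|z\|>1$ we have $T=B\wedge L_1$, and for $\|z\|<4$ we have $T=\frac12L^2+\ddc\log\|a\|\wedge L_1$. So $T$ is closed and positive. Since $T=\frac12L^2$ for $\|z\|<1/2$, we get $P=L_{1/4}^2\wedge T$, and (\ref{class}) holds. All three currents have positive Lelong number along $\{z=0\}$, so their Dinh-Sibony product is not defined.

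Now let $0\le T'\le T$ be closed, with $\{L\}^2\wedge\{T'\}=0$. By \cite[Lemma 3.4]{DS}, $T'$ is the pull-back of a closed positive current $S$ of bi-dimension $(1,1)$ on $\PP^3$. Over a point $[z]$ at infinity, $B$ vanishes near every $\zeta$ with $a(\zeta)\cdot z\ne0$, and such $\zeta$ exist. Hence $S$ has compact support in $\mathbb C^3$, and $S=0$.
\end{remark}

\end{document}
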